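# Probabilistic timed games in exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expected reachability-time and discounted-time games on probabilistic timed automata were known to be EXPTIME-hard and to lie in NEXPTIME ∩ co-NEXPTIME. We show that they are EXPTIME-complete. This remains true with concurrent moves, unbounded clocks, Zeno cycles, action prices, and cost rates that never increase along a play. We also solve games for long-run cost per reward and, on bounded non-Zeno automata, for throughput and real-time discounted reward. The condition on rates is sharp: one increase makes the problem undecidable. The main tool is a play-by-play comparison that transfers every date-monotone payoff to a finite-state game. The running time uses the 2026 quasipolynomial algorithms for finite stochastic games.

## 1. Previous results and what is new

Kwiatkowska, Norman and Trivedi [KNT10] showed that turn-based expected reachability-time and discounted-time games are EXPTIME-hard and in NEXPTIME ∩ co-NEXPTIME. They assume bounded clocks, structural non-Zenoness, and that the target is reached almost surely under all strategies. Forejt, Kwiatkowska, Norman and Trivedi [FKNT16] removed the last assumption and allowed concurrent moves, with the same upper bound. This is the best bound I know of in the literature. Alur and Trivedi [AT11] obtained determinacy and decidability of expected average-time games through limits of discounted values.

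EXPTIME-completeness was known for time objectives without probabilities [BHPR07, JT07, JT08], and with one player [JKNT09]. With location-dependent cost rates, even non-probabilistic games are undecidable [BBR05, BBM06, BCR14]. Guha and Trivedi [GT19] give sufficient conditions for a finite abstraction of probabilistic priced games, and deduce decidability for one clock and rates in {0,1}. A digital-clocks method for a subclass of turn-based games appears in [KNP19].

This paper contributes the following.

1. **The complexity gap is closed** (Theorem 1). For the particular games of [KNT10, FKNT16], this can also be obtained by combining their reductions with the new algorithms of [OAI26, SF26]. The speed-up is due to those algorithms.
2. **A new reduction covers all date-monotone payoffs** (Theorem 6). The proofs in [KNT10, FKNT16] analyse the shape of value functions under value iteration. Ours compares individual plays and uses no optimality equation for the timed game.
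3. **Larger classes of games become decidable, with optimal complexity** (Theorems 1 and 2). These include non-increasing rates, cost per reward, throughput and real-time discounting. I know of no earlier decidability result covering these classes of two-player probabilistic games.
4. **The limits are determined.** One-clock games are equivalent to simple stochastic games (Theorem 1). A single increase between any two prescribed rates gives undecidability (Theorem 3).

## 2. Definitions and theorems

### Arenas

An *arena* has a finite set $L$ of locations and a set $C$ of $n\ge1$ clocks. A *constraint* is a conjunction of conditions $x\bowtie k$ and $x-y\bowtie k$, where $x,y\in C$, $k\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

Each location has an invariant constraint and finitely many actions. Each action $a$ belongs to Min or to Max. It has a guard constraint and a rational distribution $\delta_a$ on $2^C\times L$. A pair $(X,\ell')$ in the support of $\delta_a$ is an *edge* from the location of $a$ to $\ell'$ that resets $X$. All numbers are written in binary.

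A *state* is a pair $(\ell,\nu)$, where $\nu\in\mathbb R_{\ge0}^C$ satisfies the invariant of $\ell$. A move $(t,a)$, with $t\ge0$ and $a$ an action of $\ell$, is *available* if $\nu+t$ satisfies the invariant and the guard of $a$. With probability $\delta_a(X,\ell')$ it leads to $(\ell',(\nu+t)[X])$, where $[X]$ sets the clocks in $X$ to zero. As usual, arenas are well formed: every state reachable by available moves has an available move, and all outcomes of such moves are states.

In each round, each player who has an available move proposes one. The proposal with the smaller delay is executed, and ties go to Max, as in [FKNT16]. The arena is *turn-based* if all actions of each location belong to one player, as in [KNT10].

A strategy maps histories of states and proposals to proposals. The *upper value* of a payoff $f$ is $\inf_\sigma\sup_\tau\mathbb E^{\sigma,\tau}f$, where $\sigma$ ranges over Min's strategies and $\tau$ over Max's. The *lower value* is $\sup_\tau\inf_\sigma\mathbb E^{\sigma,\tau}f$. When these coincide, randomised strategies do not change the value, since a guarantee against all pure strategies extends to their mixtures.

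### Payoffs

The input also specifies a target $F\subseteq L$, a rational $\lambda\in(0,1)$, and non-negative rational *rates* $\rho(\ell)$, *prices* $\pi(a)$ and *rewards* $w(a)$.

Consider a play with locations $\ell_0,\ell_1,\dots$ and executed moves $(t_1,a_1),(t_2,a_2),\dots$. Its *dates* are $T_j=t_1+\dots+t_j$. Put

$$c_i=\rho(\ell_{i-1})t_i+\pi(a_i),\qquad S_j=\sum_{i\le j}c_i,\qquad W_j=\sum_{i\le j}w(a_i).$$

Let $N\le\infty$ be the first index with $\ell_N\in F$. We consider these payoffs:

- $\mathrm{Tot}=\sum_{i\le N}c_i$.
- $\mathrm{Reach}=\mathrm{Tot}$ if $N<\infty$, and $\infty$ otherwise.
- $\mathrm{Disc}=\sum_{i\ge1}\lambda^ic_i$.
- $\mathrm{Ratio}^+=\limsup_j S_j/W_j$ and $\mathrm{Ratio}^-=\liminf_j S_j/W_j$. For these two, every cycle of edges is required to have positive reward.

Taking $\rho\equiv1$, $\pi\equiv0$, $w\equiv1$ gives reachability time, discounted time and average time.

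The rates are *non-increasing* if $\rho(\ell')\le\rho(\ell)$ for every edge from $\ell$ to $\ell'$. An example is total weighted completion time in scheduling, where the rate is the weight of the unfinished jobs.

**Theorem 1.** Consider arenas with non-increasing rates, a rational initial state, and any of the payoffs above.

- **(a)** The upper and lower values lie in $\mathbb Q\cup\{\infty\}$ and can be computed exactly in deterministic exponential time. Deciding whether either is at most a given rational is EXPTIME-complete, already for two clocks.
- **(b)** On turn-based arenas the two values coincide.
- **(c)** The limsup and liminf versions of Ratio have the same values. These depend only on the initial location and clock region. When finite, the upper value is attained by a strategy of Min and the lower value by a strategy of Max.
- **(d)** With one clock, computing the values is polynomial-time Turing equivalent to solving simple stochastic games. It therefore takes quasipolynomial time.

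The next payoffs measure rewards against elapsed time. Min wants rewards early, so they carry a minus sign:

- *throughput*, $-\limsup_j W_j/T_j$ or $-\liminf_j W_j/T_j$;
- *real-time discounted reward*, $-\sum_i w(a_i)\lambda^{T_i}$.

An arena is *bounded* if every invariant bounds every clock by a constraint $x\le k$. It is *structurally non-Zeno* if every cycle of edges resets some clock $x$ and contains a guard implying $x\ge1$.

**Theorem 2.** On bounded, structurally non-Zeno arenas, statements (a), (b) and (c) hold for throughput. Statements (a) and (b) hold for real-time discounted reward from integer initial valuations.

**Theorem 3.** Fix any rationals $0\le\alpha<\beta$. It is undecidable whether the value of Reach is at most $5\alpha+2\beta$. This holds for turn-based, bounded, structurally non-Zeno arenas with four clocks and no prices, in which:

- the target is reached almost surely under all strategies;
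- the rate starts at $\alpha$ and changes at most once, to $\beta$.

### Results used as black boxes

A *finite game* is a finite turn-based stochastic game. A strategy in it is *positional* if it depends only on the current vertex.

**Fact A** (the contraction argument of [Sha53]). Suppose a finite game with vertex set $V$ stops with probability bounded away from zero within any $|V|$ steps. Then both players have optimal positional strategies for total cost. A positional pair is optimal from every vertex if and only if its payoff vector satisfies the Bellman equations.

**Fact B.** Computing values and optimal positional strategies in finite discounted games, with all data in binary, is polynomial-time Turing equivalent to solving simple stochastic games. The same holds for finite mean-payoff games [AM09]. These problems can be solved deterministically in time $2^{(\log s)^{O(1)}}$ on inputs of length $s$ [OAI26, SF26].

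The last two references are independent recent preprints, and either suffices. We use them only for running times.

**Fact C** (see [dA97]). In a finite Markov decision process, one positional strategy reaches a given target almost surely from every vertex where this is possible. Under any strategy, the choices used infinitely often almost surely form an *end component*: a strongly connected set of choices closed under probabilistic successors.

## 3. The boundary game

For $P\in\{\mathrm{Min},\mathrm{Max}\}$, let $\mathcal G^P$ be the timed game in which the *leader* $P$ proposes first in every round, and the *follower* sees that proposal. Against a fixed pure strategy of the leader, the follower could have computed the proposal anyway. So if $\mathcal G^{\mathrm{Min}}$ has a value, it is the upper value of the original game. Likewise $\mathcal G^{\mathrm{Max}}$ gives the lower value. On a turn-based arena both are the original game.

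We abstract $\mathcal G^P$ by a variant of the corner-point and boundary region constructions [BBL08, JT07, FKNT16].

### Regions and slots

Let $K\ge1$ bound all constants in the constraints. For $n\ge2$, put $\mathcal K=\{0,\dots,K\}$. For $n=1$, let $\mathcal K$ consist of $0$, $K$ and the constants that occur.

A *region* is a class of valuations that satisfy the same conditions $x\bowtie k$ and $x-y\bowtie k$ with $k\in\mathcal K$. There are at most $(2|\mathcal K|+1)^{n^2}$ regions. Write $[\nu]$ for the region of $\nu$ and $\overline R$ for the closure of $R$. Resetting $X$ maps $R$ into a single region $R[X]$.

A clock is *active* in $R$ if it is at most $K$ there. We also use a dummy clock $0$, with $\nu(0)=0$.

The *breakpoints* of $\nu$ are $0$ and the non-negative numbers $k-\nu(x)$ with $k\in\mathcal K$ and $x\in C$. List them as $0=b_0(\nu)<\dots<b_p(\nu)$. The signs and relative order of the numbers $k-\nu(x)$ depend only on $R=[\nu]$. Hence $p$ depends only on $R$, and we can fix formulas

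$$b_j(\nu)=k_j-\nu(x_j)\qquad\text{for all }\nu\in R,$$

where each $x_j$ is active or is the dummy clock, and $(k_0,x_0)=(0,0)$.

The *slots* of $R$, in increasing order, are

$$\{b_0\},\ (b_0,b_1),\ \{b_1\},\ \dots,\ \{b_p\},\ (b_p,\infty).$$

Write $I(\nu)$ for the set of delays that slot $I$ denotes at $\nu$. The region $R_I=[\nu+t]$ is the same for all $\nu\in R$ and $t\in I(\nu)$. So availability of $(t,a)$ depends only on the location, $R$, $I$ and $a$, and we may call the pair $(I,a)$ available.

Let $\mathrm{lo}_I$ be the formula for the left endpoint of $I$. For a bounded slot, let $\mathrm{hi}_{I,0}$ be the formula for its right endpoint. For the last slot, let $\mathrm{hi}_{I,m}=b_p+m$ for $m\in\mathbb N$. These are the *bounds* of $I$. Every bound has the form

$$e(\nu)=k-\nu(x),\qquad k\in\mathbb N,\quad x\text{ active or }x=0. \tag{1}$$

For $\nu\in R$, the number $e(\nu)$ lies in the closure of $I(\nu)$. By continuity,

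$$e(u)\ge0\quad\text{and}\quad u+e(u)\in\overline{R_I}\qquad\text{for all }u\in\overline R. \tag{2}$$

### The game $\mathcal B^P$

A *position* is a triple $(\ell,R,u)$ with $u\in\overline R$. A round proceeds as follows.

1. Min proposes an available pair $(I,a)$. Max proposes an available pair $(J,a')$ and some $m\in\mathbb N$, with $m=0$ unless $J$ is the last slot. The leader goes first, and a player with no available pair is skipped.
2. The proposal with the earlier slot, or the only proposal, wins. If $I=J$ is a singleton, Max wins. If $I=J$ is an open interval, the follower names the winner.
3. The *bound of the round* is $e=\mathrm{lo}_I$ if Min wins, or if Min leads and $I=J$. Otherwise it is $e=\mathrm{hi}_{J,m}$. The delay is $e(u)$.
4. Let $(I^*,a^*)$ be the winning pair. A pair $(X,\ell')$ is drawn from $\delta_{a^*}$, and the new position is $(\ell',R_{I^*}[X],(u+e(u))[X])$.

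By (2), delays are non-negative and the new triple is a position. Payoffs are defined from the delays and actions as before.

**Lemma 4.** Deleting the inactive coordinates of $u$ from all positions does not change the game from a given initial position. After this deletion, the successor position does not depend on $m$. From a rational initial position, the reachable positions can be constructed in exponential time, and in polynomial time if $n=1$.

*Proof.* By (1), no bound reads an inactive clock, and an inactive clock stays inactive until it is reset. This proves the first claim. In the last slot all clocks are inactive, which proves the second.

Let $\hat T_i$ and $u_i$ be the dates and valuations of a play, and put $\hat r_i(x)=\hat T_i-u_i(x)$ for $x\in C\cup\{0\}$. A round with bound (1) ends at date $k+\hat r_i(x)$. Each $\hat r_{i+1}(y)$ equals either this date or $\hat r_i(y)$. By induction, every $\hat r_i(y)$ lies in $\mathbb Z-u_0(y')$ for some $y'\in C\cup\{0\}$.

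An active coordinate $u_i(y)=\hat r_i(0)-\hat r_i(y)$ lies in $[0,K]$. It therefore takes at most $(K+1)(n+1)^2$ values, so there are exponentially many positions. If $n=1$, an active coordinate equals its initial value or belongs to $\mathcal K$, so there are polynomially many. Slots and successors are computable in time polynomial in $|\mathcal K|$ and the input length. ∎

## 4. The transfer theorem

The *trace* of a play is its sequence of locations, regions and executed actions.

The principle that Min should move early in a region and Max late goes back to [AsM99] and underlies [KNT10]. We prove it play by play. The key is to compare the dates at which clocks were last reset: every bound is such a date plus a constant.

**Lemma 5.** Start $\mathcal G^P$ at $(\ell,\nu_0)$ and $\mathcal B^P$ at $(\ell,[\nu_0],u_0)$. Let $\Delta=\|\nu_0-u_0\|_\infty$ and $\varepsilon>0$.

**(i)** For every strategy $\hat\sigma$ of Min in $\mathcal B^P$, she has a strategy $\sigma$ in $\mathcal G^P$ with the following property. For every strategy $\tau$ of Max in $\mathcal G^P$, he has a strategy $\hat\tau$ in $\mathcal B^P$ such that the plays of $(\sigma,\tau)$ and $(\hat\sigma,\hat\tau)$ can be coupled to have the same trace, with

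$$T_i\le\hat T_i+\Delta+\varepsilon\qquad\text{for all }i.$$

**(ii)** The same holds with the players exchanged and $T_i\ge\hat T_i-\Delta-\varepsilon$.

*Proof.* The player maintains a *shadow* play of $\mathcal B^P$ that follows the given strategy. After $i$ rounds, let the real state be $(\ell_i,\nu_i)$ and the shadow position $(\ell_i,[\nu_i],u_i)$. Put $\eta=\varepsilon2^{-i-1}$.

*One round in case (i).* We show that Min can make the same slot and action win in both games, with real executed delay

$$t_{i+1}\le e(\nu_i)+\eta, \tag{3}$$

where $e$ is the bound of the shadow round.

She turns her shadow proposal $(I,a)$ into a real proposal $(t,a)$ with $t\in I(\nu_i)$ and $t\le\mathrm{lo}_I(\nu_i)+\eta$. She reads Max's real proposal $(t',a')$ as $(J,a',m)$, where $t'\in J(\nu_i)$ and $m$ is least with $t'\le\mathrm{hi}_{J,m}(\nu_i)$. This gives the same winner and (3), except possibly when $I=J$ is open. That case splits in three.

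- Min leads. The shadow Max names the real winner. The executed delay is at most $t$, and $e=\mathrm{lo}_I$.
- Min follows and $\hat\sigma$ names her the winner. She also takes $t<t'$, which is possible because the slot is open. Again $e=\mathrm{lo}_I$.
- Min follows and $\hat\sigma$ names Max. She instead takes any $t>t'$ in the slot. The executed delay is $t'$, and $e=\mathrm{hi}_{J,m}$.

In each case (3) holds.

*One round in case (ii).* Max needs

$$t_{i+1}\ge e(\nu_i)-\eta. \tag{4}$$

He turns $(J,a',m)$ into $(t',a')$ with $t'\in J(\nu_i)$ and $t'\ge\mathrm{hi}_{J,m}(\nu_i)-\eta$. He reads Min's proposal $(t,a)$ as its slot $I$ and its action. Every delay in $I(\nu_i)$ is at least $\mathrm{lo}_I(\nu_i)$, so again only an open slot $I=J$ needs attention.

- Max leads. The shadow Min names the real winner, and (4) holds for either winner.
- Max follows. He instead takes $t'$ in the slot below or above $t$, according to the winner his strategy names. Here $e=\mathrm{lo}_I$, so (4) holds.

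*Chance.* The same action is executed in the same slot in both games. So the next pair $(\ell',R')$ of location and region has the same distribution, and we copy it into the shadow.

This pair determines both new valuations. Indeed, let $Z$ be the set of clocks that vanish on $R'$. Any reset set $X$ producing $R'$ is contained in $Z$. The clocks of $Z\setminus X$ already vanish on $R_{I^*}$, and hence on its closure. So in both games, resetting $X$ has the same effect as resetting $Z$.

The shadow is therefore a function of the real history, and the rules above define a real strategy. Now fix the opponent's real strategy. The real history is then determined by its sequence of locations and regions, which is visible in the shadow. Hence the opponent's shadow decisions form a strategy in $\mathcal B^P$, extended arbitrarily to other histories. Corresponding histories have equal probabilities. This is the coupling.

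*Dates.* For $x\in C\cup\{0\}$, put

$$r_i(x)=T_i-\nu_i(x),\qquad \hat r_i(x)=\hat T_i-u_i(x),\qquad \Delta_i=\Delta+\varepsilon(1-2^{-i}).$$

In case (i) we claim that $r_i(x)\le\hat r_i(x)+\Delta_i$ for all $x$. This holds for $i=0$. If round $i+1$ has the bound (1), then (3) gives

$$T_{i+1}\le k+r_i(x)+\eta\le k+\hat r_i(x)+\Delta_i+\eta=\hat T_{i+1}+\Delta_{i+1}.$$

For $y\in Z\cup\{0\}$, the pair $(r_{i+1}(y),\hat r_{i+1}(y))$ equals $(T_{i+1},\hat T_{i+1})$. For other $y$ it is unchanged. This proves the claim, and taking $x=0$ proves (i).

In case (ii), the same induction with (4) gives $r_i(x)\ge\hat r_i(x)-\Delta_i$. ∎

Let $f(\omega,T)$ be a Borel function of the trace $\omega$ and the dates $T$, with values in $[0,\infty]$ or in $[-\infty,0]$. Call $f$ *date-monotone with constant $\kappa\ge0$* if, for any two plays of either game with the same trace and any $\varepsilon\ge0$,

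$$T_i\le T'_i+\varepsilon\ \text{ for all }i\quad\Longrightarrow\quad f(\omega,T)\le f(\omega,T')+\kappa\varepsilon.$$

**Theorem 6 (transfer).** Let $f$ be date-monotone on an arbitrary arena. If $\mathcal B^P$ has a value at $(\ell,[\nu],\nu)$, then $\mathcal G^P$ has the same value at $(\ell,\nu)$.

If $\kappa=0$, one may start $\mathcal B^P$ at $(\ell,[\nu],u)$ for any $u\in\overline{[\nu]}$, and optimal strategies in $\mathcal B^P$ yield optimal strategies in $\mathcal G^P$.

*Proof.* Take expectations in the coupling of Lemma 5. A strategy of Min that guarantees at most $v$ in $\mathcal B^P$ yields one that guarantees at most $v+\kappa(\Delta+\varepsilon)$ in $\mathcal G^P$. A strategy of Max that guarantees at least $v$ yields one that guarantees at least $v-\kappa(\Delta+\varepsilon)$. In both situations of the theorem $\kappa\Delta=0$, and $\varepsilon>0$ is arbitrary. ∎

**Lemma 7.** With non-increasing rates, Tot, Reach and Disc are date-monotone with $\kappa=\rho(\ell_0)$. Both versions of Ratio are date-monotone with $\kappa=0$.

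*Proof.* Write $\rho_i=\rho(\ell_i)$. Summation by parts gives

$$S_j=\sum_{i=1}^{j-1}(\rho_{i-1}-\rho_i)T_i+\rho_{j-1}T_j+\sum_{i\le j}\pi(a_i).$$

The coefficients of the dates are non-negative and sum to $\rho_0$. So if $T_i\le T_i'+\varepsilon$ for all $i$, then $S_j\le S'_j+\rho_0\varepsilon$ for all $j$.

The claims follow because $N$ and $W_j$ depend only on the trace, $\mathrm{Disc}=(1-\lambda)\sum_{j\ge1}\lambda^jS_j$, and $W_j\to\infty$ in the case of Ratio. ∎

## 5. Finite games

In this section, each choice $a$ of a finite game has a rational cost $c(a)\ge0$, a rational weight $w(a)\ge0$ and a rational successor distribution $P_a$. Write $P_av$ for the expectation of a vector $v$ under $P_a$. Ratio means cost divided by weight, and requires every cycle to have positive weight.

The next lemma uses Blackwell's method [Bla62], with an explicit threshold as in [AM09]. We include the proof because zero costs, zero weights and infinite values all occur here.

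**Lemma 8.** For Tot, Reach and $\mathrm{Ratio}^\pm$, both players have positional strategies that are optimal from every vertex. These strategies and the values can be computed in polynomial time with an oracle for discounted games. The two versions of Ratio have the same value.

*Proof.* The payoff of a positional pair is a quantity of a finite Markov chain. It is computable in polynomial time, and is either infinite or a rational of polynomial bit length. So it suffices to find optimal pairs.

*Step 1: a uniformly optimal pair.* Suppose every cycle has positive weight. For $0<z<1/\max w$, let $\Gamma_z$ be the total-cost game that stops with probability $zw(a)$ after choice $a$. Fact A applies to it.

Fix a positional pair, with payoff vector $v_z$. Its optimality is determined by the signs of

$$c(a)+(1-zw(a))P_av_z-v_z(s), \tag{5}$$

for vertices $s$ and choices $a$ at $s$. By Cramer's rule, these are quotients of integer polynomials in $z$ whose coefficients have polynomial bit length, uniformly over pairs.

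A nonzero integer polynomial with coefficients bounded by $H$ in absolute value has no root in $(0,1/(H+1))$. We can therefore write down $z_0>0$, of polynomial bit length, such that every positional pair optimal in $\Gamma_{z_0}$ is optimal in $\Gamma_z$ for all $z\in(0,z_0]$.

*Step 2: Tot.* Make the target absorbing with cost zero, and take $w\equiv1$. Then $\Gamma_{z_0}$ is a discounted game, and the oracle gives an optimal pair. Its saddle-point inequalities against arbitrary strategies hold for all $z\le z_0$. By monotone convergence as $z\to0$, they hold for Tot.

*Step 3: Ratio.* With the given weights, $\Gamma_{z_0}$ is a Tot game, so Step 2 finds an optimal pair $(\sigma,\tau)$. Every cycle has positive weight, so $v_z=O(1/z)$. Hence

$$v_z=g/z+h+O(z)$$

for some vectors $g$ and $h$.

Expression (5) is non-positive for every choice of Max and every choice made by $\sigma$. Comparing coefficients gives $g(s)\ge P_ag$. When equality holds, it also gives

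$$c(a)-w(a)g(s)\le h(s)-P_ah. \tag{6}$$

Let $s_0,a_1,s_1,\dots$ be the play of $\sigma$ against any strategy. Then $g(s_i)$ is a supermartingale with finitely many values. Almost surely it is eventually equal to some $g_\infty$, and $\mathbb Eg_\infty\le g(s_0)$.

Each choice with $g(s)>P_ag$ lowers the expectation of $g$ by at least a fixed amount. So almost surely such choices occur only finitely often. The martingale $\sum_{i\le j}(h(s_i)-P_{a_i}h)$ has bounded increments and is therefore $o(j)$ almost surely. Summing (6) gives

$$\sum_{i\le j}\bigl(c(a_i)-g_\infty w(a_i)\bigr)\le o(j).$$

The total weight grows linearly, so $\mathrm{Ratio}^+\le g_\infty$ almost surely. Thus $\sigma$ guarantees $\mathbb E\,\mathrm{Ratio}^+\le g(s_0)$. Symmetrically, $\tau$ guarantees $\mathbb E\,\mathrm{Ratio}^-\ge g(s_0)$.

*Step 4: Reach.* Under a positional pair, $\mathbb E\,\mathrm{Reach}$ and the expected number of steps $\mathbb EN$ are both finite or both infinite. Let $H$, of polynomial bit length, bound the numerators and denominators of all their finite values.

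Adding $\eta>0$ to every cost turns Tot into $\mathrm{Reach}+\eta N$. Take $\eta=1/(2H^3)$, and find an optimal pair $(\sigma,\tau)$ for this payoff by Step 2. Distinct finite values of $\mathbb E\,\mathrm{Reach}$ differ by at least $H^{-2}$, while finite values of $\eta\,\mathbb EN$ are at most $H^{-2}/2$. So $(\sigma,\tau)$ is a saddle point for Reach among positional strategies. Let $v$ be its Reach payoff. It remains to consider arbitrary deviations.

If $v=\infty$, no deviation helps Max. If $v<\infty$, then $\sigma$ makes $\mathbb EN$ finite against every strategy, so Reach equals Tot almost surely. By Step 2, Max has a positional best reply for Tot. Thus $\sigma$ guarantees $v$.

Now let $\sigma'$ be any strategy with finite Reach payoff $v'$ against $\tau$. It reaches the target almost surely. After $j$ steps, if the target has not been reached, switch to the positional strategy given by Fact C. The resulting strategy has expected cost at most $v'+H\Pr(N>j)$ and expected length at most $j+H$.

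For every $\eta'>0$, Min has a positional best reply to $\tau$ for $\mathrm{Reach}+\eta'N$, and its payoff is at least $v$. Hence

$$v\le v'+H\Pr(N>j)+\eta'(j+H).$$

Letting $\eta'\to0$ and then $j\to\infty$ gives $v\le v'$. ∎

## 6. Proofs of Theorems 1 and 2

### Unbounded delays

Fix the leader, a rational initial position and a payoff from Theorem 1. By Lemma 4, the only infinite feature of $\mathcal B^P$ is Max's parameter $m$.

For $M\ge1$, let $\mathcal B_M$ be the game in which Max must use $m=M$ in the last slot. This is a finite game with two steps per round, where a skipped player has a dummy choice. Costs and rewards are charged on the second step. Disc is the payoff Tot in the version that stops with probability $1-\lambda$ before each round. So Lemma 8 applies to all our payoffs.

**Lemma 9.** The game $\mathcal B^P$ has a value. It can be found by solving one game $\mathcal B_M$, where $M$ has bit length polynomial in the size of $\mathcal B_1$. If the value is finite, both players have optimal strategies.

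*Proof.* The graph of $\mathcal B_M$ does not depend on $M$. The payoff of a positional pair has the form $v^0+Mv^1$, where $v^0,v^1\in[0,\infty]$ do not depend on $M$. For Ratio, this holds because the payoff in each recurrent class is a quotient of stationary means, and $M$ enters only the numerator.

Let $H$, of polynomial bit length, bound the numerators and denominators of all finite $v^0$ and $v^1$. Call a pair *tame* if $v^0<\infty$ and $v^1=0$. A tame pair has payoff at most $H$. Any other pair has payoff at least $M/H$.

Take $M=H^2+1$. Let $(\sigma,\tau)$ be an optimal positional pair in $\mathcal B_M$, with value $v$.

*Case $v>H$.* No pair $(\sigma',\tau)$ is tame. Min has a positional best reply to $\tau$ in every $\mathcal B_{M'}$, so $\tau$ guarantees $M'/H$ there. Max may use any $M'$ in $\mathcal B^P$, so its value is $\infty$.

*Case $v\le H$.* Every pair $(\sigma,\tau')$ is tame. Max has positional best replies, so $\sigma$ guarantees $v$ in every $\mathcal B_{M'}$. Call a round *long* if its location has positive rate and its bound is $\mathrm{hi}_{J,m}$ for the last slot $J$.

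For Disc, no history consistent with $\sigma$ contains a long round. For Tot and Reach, none contains one before the target. Otherwise Max could follow that history with positive probability and obtain at least a fixed positive multiple of $M'$ in $\mathcal B_{M'}$.

For Ratio, under $\sigma$ and any strategy of Max, almost surely only finitely many rounds are long. Otherwise, by Fact C, a reachable end component contains a long round. Max could reach it with positive probability and then choose uniformly within it. Long rounds would then have positive frequency, again giving him a fixed positive multiple of $M'$.

Now let Min play $\sigma$ in $\mathcal B^P$, ignoring $m$. Given any strategy of Max, replace all his last-slot parameters by $M$. By Lemma 4, this changes only the costs of long rounds. By the preceding paragraphs, it almost surely leaves the payoff unchanged. Hence $\sigma$ guarantees $v$ in $\mathcal B^P$. Max guarantees $v$ by playing $\tau$ with $m=M$. ∎

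### Upper bounds in Theorem 1

By Theorem 6 and Lemmas 7 and 9, each $\mathcal G^P$ has a value, obtained by solving a finite game of size $s=2^{\mathrm{poly}}$. By Lemma 8 and Fact B, this takes time

$$2^{(\log s)^{O(1)}}=2^{\mathrm{poly}}.$$

This proves the upper bound in (a). Statement (b) follows because $\mathcal G^{\mathrm{Min}}=\mathcal G^{\mathrm{Max}}$ on turn-based arenas. Statement (c) follows from the case $\kappa=0$ of Theorem 6, together with Lemmas 8 and 9.

For (d), the finite game has polynomial size when $n=1$, which gives one reduction.

Conversely, a finite game with costs in $\mathbb N$ is a one-clock arena with $\rho\equiv1$, $\pi\equiv0$ and $w\equiv1$. A choice of cost $k$ becomes an action with guard $x=k$ that resets $x$. After shifting and scaling costs, this covers all finite discounted and mean-payoff games. A discounted game becomes a Tot or Reach game by moving to the target with probability $1-\lambda$ at each step. Fact B completes (d).

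### Upper bounds in Theorem 2

On a bounded arena the last slot is never available, so $\mathcal B^P$ is finite.

We first show that any $D=(n+1)|L|$ consecutive rounds take at least one time unit, in both $\mathcal G^P$ and $\mathcal B^P$. By (2), a guard implying $x\ge1$ enforces this inequality in $\mathcal B^P$ as well.

Consider a stretch of rounds lasting less than one unit. Remove the at most $n$ rounds in which some clock is reset for the first time in the stretch. In each of the at most $n+1$ remaining pieces, every clock that is reset is below $1$ throughout the piece. By structural non-Zenoness, the piece contains no cycle, so it has fewer than $|L|$ rounds. The stretch therefore has fewer than $D$ rounds.

It follows that $T_j\ge\lfloor j/D\rfloor$, and that every cycle of $\mathcal B^P$ has positive duration.

*Throughput.* Rewards are non-negative and $T_j\to\infty$, so both versions are date-monotone with $\kappa=0$. In $\mathcal B^P$, throughput is the negative of a Ratio payoff, with rewards as costs and delays as weights. Apply Lemma 8 with the players exchanged, then Theorem 6 and Fact B.

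*Real-time discounting.* Since $T_j\ge\lfloor j/D\rfloor$, the sum $\sum_iw(a_i)\lambda^{T_i}$ is bounded by a constant $U$. Postponing all dates by at most $\varepsilon$ lowers it by at most $U(1-\lambda^\varepsilon)\le U\varepsilon\ln(1/\lambda)$. So the payoff is date-monotone.

From an integer valuation, every delay $d$ in $\mathcal B^P$ is an integer in $[0,K]$. Thus $\lambda^d$ is a rational of at most exponential bit length. Give a round with action $a$ and delay $d$ the cost $w(a)\lambda^d$, and then stop with probability $1-\lambda^d$. The expected total cost equals $\mathbb E\sum_iw(a_i)\lambda^{T_i}$. With the players exchanged, this is a Tot game of exponential size. Apply Lemma 8, Theorem 6 and Fact B.

### Lower bounds

We use the standard reduction from countdown games, whose winner is EXPTIME-complete to decide [JSL08]. A countdown game has a budget $Q$ and transitions $(s,d,s')$ with positive integer durations, all in binary. At $s$, player 1 picks the duration $d$ of some outgoing transition, not exceeding the remaining budget. Player 2 picks a transition $(s,d,s')$, and the budget drops by $d$. Player 1 wins exactly when the budget reaches zero.

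Use clocks $x,y$, initially zero, with invariants $x,y\le Q$.

- In Min's location $s$, action $d$ has guard $x=d$, resets $x$, and leads to Max's location $(s,d)$. There Max picks $s'$ under the guard $x=0$.
- From $s$, Min may go to *win* under the guard $x=0\wedge y=Q$, or to *lose* under the guard $x=0$. Both actions reset both clocks.
- The locations *win* and *lose* have invariants $x,y\le2$. They have loops with guards $x=1$ and $x=2$ respectively, which reset both clocks.

This arena is bounded and structurally non-Zeno. Every play enters *win* or *lose* within $2Q+1$ rounds and by date $Q$. Min can force *win* if player 1 wins, and otherwise Max can force *lose*.

Take $F=\{\mathit{win}\}$, $\rho\equiv1$, $\pi\equiv0$ and $\lambda=1-1/(16(Q+1))$, so that $\lambda^{2Q+2}\ge7/8$. For Ratio take $w\equiv1$. For Theorem 2, give reward 1 to the loop at *win* and 0 elsewhere. The values are as follows.

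| Payoff | Player 1 wins | Player 2 wins |
|---|---|---|
| Tot, Reach | $Q$ | $\infty$ |
| Disc | $\le17(Q+1)$ | $\ge28(Q+1)$ |
| Ratio | $1$ | $2$ |
| Throughput | $-1$ | $0$ |
| Real-time discounted reward | $\le-7/8$ | $0$ |

This completes the proofs of Theorems 1 and 2. ∎

## 7. Proof of Theorem 3

Letting Max check a counter encoding through costs is an idea from [BBR05, BBM06]. Random tests appear in [BF09]. Here, lotteries allow each check to use only one change of rate.

### The machine

Take a deterministic two-counter machine with both counters initially zero. Its halting problem is undecidable.

By inserting idle steps, assume that its steps are numbered $j=3,4,\dots$ and that step $j$ acts on counter $j\bmod2$. The control state and the zero test of that counter determine the next control state and an increment $d_j\in\{-1,0,1\}$. A zero counter is never decremented. The halting state repeats with increment $0$.

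### The simulation

Use clocks $z,x_0,x_1,x_2$, initially zero. Block $j\ge1$ occupies the dates $[j-1,j]$, has rate $\alpha$, and has invariant $z\le1$.

In block $j$, Min takes a *marking* action at a date $j-1+\theta_j$ of her choice, where $\theta_j\in[0,1]$. This resets $x_{j\bmod3}$. There are two marking actions. One has guard $z\ge3/4$ and records the flag "zero" for counter $j\bmod2$. The other has guard $z\le3/4$ and records "nonzero". A forced action at $z=1$ then resets $z$ and ends the block. In the first two blocks, guards force $\theta_1=\theta_2=1$.

In block $j\ge3$, the finite control performs step $j$, using the flag from block $j-2$ as the zero test. Put $\gamma_j=2^{-d_j}$. The intended play has

$$\theta_j=\gamma_j\theta_{j-2},$$

so that $\theta_j=2^{-v}$ when the updated counter has value $v$. The locations store $j\bmod6$, the control state, the flags and $d_j$.

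The action ending a block $j\ge3$ leads to the next block with probability $1/2$. Otherwise it leads to a test.

### The test

At date $j$ we have

$$z=0,\qquad x_{j\bmod3}=1-\theta_j,\qquad x_{(j-2)\bmod3}=3-\theta_{j-2}.$$

So for $\theta\in\{\theta_j,\theta_{j-2}\}$ and a fixed integer $k\ge1$, an equality guard can force an action at date $j+k$ or at date $j+k+\theta$. Put $\mu=\alpha+2\beta$. We use two kinds of forced branch.

| Branch | Rate becomes $\beta$ at | Target entered at | Cost from date $j$ |
|---|---|---|---|
| $A^+(\theta)$ | $j+1$ | $j+3+\theta$ | $\mu+\beta\theta$ |
| $A^-(\theta)$ | $j+1+\theta$ | $j+3$ | $\mu-(\beta-\alpha)\theta$ |

With zero delay, Max selects one of two lotteries:

- $A^+(\theta_j)$ or $A^-(\theta_{j-2})$, with probabilities proportional to $1/\beta$ and $\gamma_j/(\beta-\alpha)$;
- $A^-(\theta_j)$ or $A^+(\theta_{j-2})$, with probabilities proportional to $1/(\beta-\alpha)$ and $\gamma_j/\beta$.

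The first has expected cost $\mu$ plus a positive multiple of $\theta_j-\gamma_j\theta_{j-2}$. The second has expected cost $\mu$ minus a positive multiple of the same quantity. So Max's better option costs $\mu+p_j$, where

$$p_j\ge c\,|\theta_j-\gamma_j\theta_{j-2}|$$

for a constant $c>0$ depending only on $\alpha$ and $\beta$. Moreover, $p_j=0$ when $\theta_j=\gamma_j\theta_{j-2}$.

There is one exception. If the control state after step $j$ is halting, the test switches rate at date $j+1$ and enters the target at date $j+4$. Then $p_j=\beta$.

Entering the target resets all clocks. The target has rate $\beta$ and a loop with guard $z=1$ that also resets all clocks. No clock ever exceeds 7, so we add this bound to all invariants. Every cycle resets $z$ and contains the guard $z=1$. The target is reached almost surely. The arena thus has all the stated properties.

### The value

The test follows block $j\ge3$ with probability $2^{2-j}$, so its expected starting date is 4. A strategy of Min is a sequence of marks $\theta_j$ with their flags. Max's best reply to it yields

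$$4\alpha+\mu+\sum_{j\ge3}2^{2-j}p_j=5\alpha+2\beta+\sum_{j\ge3}2^{2-j}p_j. \tag{7}$$

If the machine does not halt, the intended sequence $(\theta_j^*)$ makes every $p_j$ zero. The value is then $5\alpha+2\beta$.

Suppose the machine halts at step $J$, and put $\zeta=2^{-J-2}$. If $|\theta_j-\gamma_j\theta_{j-2}|>\zeta$ for some $3\le j\le J$, then $p_j\ge\min(c\zeta,\beta)$.

Otherwise we show by induction on $j\le J$ that all flags are correct and

$$|\theta_j-\theta_j^*|\le(2^j-1)\zeta<1/4.$$

This holds for $j=1,2$. Correct earlier flags give the correct $\gamma_j\le2$, so the error at step $j$ is at most $2(2^{j-2}-1)\zeta+\zeta\le(2^j-1)\zeta$. Since $\theta_j^*$ is either $1$ or at most $1/2$, only the correct flag is enabled. This completes the induction. The simulation therefore halts at step $J$, and $p_J=\beta$.

In both cases the sum in (7) is at least $2^{2-J}\min(c\zeta,\beta)$. This bound is positive and independent of Min's strategy. Hence the value is at most $5\alpha+2\beta$ if and only if the machine does not halt. ∎

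All constraints in this construction are non-strict and compare a single clock with a constant. So even on such arenas, no effective finite discretisation can preserve values for arbitrary rates.
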